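\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\epsilon}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\title{A necessary and sufficient condition for uniform in time particle approximations of Patlak--Keller--Segel type equations}
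\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ diffusing cells that interact through a chemical field which they secrete. Budhiraja and Fan showed that this non-Markovian system stays close to its parabolic-parabolic Patlak--Keller--Segel limit for all time when the convexity of the confinement dominates the interaction. Their error bound for $k$ cells has order $\sqrt{k/N}$ in Wasserstein distance.

We prove that this bound holds for all initial data if and only if the limit equation has a linearly stable stationary state that attracts every solution. Whenever it holds, it improves to $k/N$, and to the optimal order $k^2/N^2$ in relative entropy. The confinement need only be convex at large distances, and the interaction need not be small.

For positive definite dispersal kernels, the condition says that the stationary state is unique and nondegenerate. For a Gaussian kernel of variance $\delta$ on $\R^d$, it holds at \emph{every} interaction strength once the convexity of the confinement is at least $100d/\delta$, and so does the pathwise estimate of Budhiraja and Fan. For $d\ge3$ this threshold is optimal up to a universal factor.
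\end{abstract}

\section{Introduction}

This paper concerns the chemotaxis model
\begin{equation}\label{PDE}
\left\{\begin{aligned}
\partial_tu&=\tfrac12\Delta u-\nabla\cdot\big(u\,[\chi\nabla h-\nabla V]\big),\\
\gamma^{-1}\partial_th&=\tfrac12\Delta h-\alpha h+\beta\,\check g*u
\end{aligned}\right.
\end{equation}
on $(0,\infty)\times\R^d$, where $\alpha,\beta,\gamma,\chi>0$ and $\check g(x)\doteq g(-x)$. Cells of density $u$ are confined by a potential $V$. They climb the gradient of a chemical $h$, which they release according to the dispersal kernel $g$. The measure $\mu_t=u(t,x)dx$ is the law of the nonlinear process
\begin{equation}\label{NL}
d\bar X_t=dB_t-\nabla V(\bar X_t)\,dt+\chi\nabla h(t,\bar X_t)\,dt .
\end{equation}
The corresponding model with $N$ cells is
\begin{equation}\label{PS}
\left\{\begin{aligned}
dX^i_t&=dB^i_t-\nabla V(X^i_t)\,dt+\chi\nabla h_N(t,X^i_t)\,dt,\qquad 1\le i\le N,\\
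\gamma^{-1}\partial_th_N&=\tfrac12\Delta h_N-\alpha h_N+\beta\,\check g*\mu^N_t,\qquad \mu^N_t\doteq\tfrac1N\textstyle\sum_i\delta_{X^i_t}.
\end{aligned}\right.
\end{equation}
Both fields start from $h_0$. The $X^i_0$ are i.i.d.\ with law $\mu_0$ and are independent of the independent Brownian motions $B^i$. We write $\mu^{k,N}_t$ for the law of $(X^1_t,\dots,X^k_t)$, and $\bar X^i$ for the solution of \eqref{NL} driven by $B^i$ and started at $X^i_0$. Our aim is to determine when, and how accurately, \eqref{PDE} describes \eqref{PS} on the whole time axis.

\subsection{Existing results and some challenges}

Let $v_*\doteq\inf_{x\ne y}(x-y)\cdot(\nabla V(x)-\nabla V(y))/|x-y|^2$. Budhiraja and Fan \cite[Theorem 3.4]{BF} proved that the condition
\begin{equation}\label{BFcond}
v_*>\chi d\,\big(\|\Hess h_0\|_\infty+2\beta\alpha^{-1}\|\Hess g\|_\infty\big),
\end{equation}
in which the norms are taken entrywise, implies
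\begin{equation}\label{path}
\sup_{t\ge0}\E|X^i_t-\bar X^i_t|^2\le C/N .
\end{equation}
They deduced that $\sup_t\W_2(\mu^{k,N}_t,\mu_t^{\otimes k})\le C\sqrt{k/N}$. Le Meur \cite{LM} recently obtained uniform in time estimates for general memory kernels. For \eqref{PS} her contraction condition reads
\begin{equation}\label{LMcond}
v_*>2\ell,\qquad \ell\doteq\chi\beta\int_0^\infty e^{-\alpha t}\sup_x\|\Hess e^{t\Delta/2}g(x)\|_{\rm op}\,dt,
\end{equation}
which is weaker than \eqref{BFcond}. She also allows $\alpha=0$ and locally Lipschitz forces, which we do not treat. Both conditions require a convexity that grows linearly with $\chi\beta$.

The sharp entropy rate $k^2/N^2$ was discovered by Lacker \cite{La} on bounded time intervals, where memory is allowed. Yu and Gao \cite{YG} prove it, with matching lower bounds, for a singular chemotaxis model with memory, again on bounded intervals.

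More is known about long times for Markovian systems. Nonconvex confinement with weak interaction is treated in \cite{DEGZ}, and the sharp rate is made uniform in time in \cite{LL,AL} under convexity or smallness conditions. Delarue and Tse \cite{DT} derive uniform weak errors of order $1/N$ on the torus from ergodicity of the linearized equation; theirs is the closest precedent for our hypothesis. For reversible systems, the role of phase transitions is studied in \cite{DGPS,Mo,Ba}.

Two difficulties stand out for \eqref{PS}. The positions are not Markov and no Gibbs measure for them is available. Also, the entropy hierarchy of \cite{La,LL} closes uniformly in time only when the dissipation dominates the interaction.

\subsection{Contributions of this work}

\begin{enumerate}
\item Theorem \ref{T:main} gives a condition on \eqref{PDE} that is necessary and sufficient for the uniform rate $\sqrt{k/N}$, and shows that this rate then improves to $k/N$. The entropy rate is optimal (Proposition \ref{P:lower}).
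\item Theorem \ref{T:path} extends \eqref{path}, and Theorem \ref{T:conc} gives Gaussian concentration uniformly in time.
\item For positive definite $g$, uniform in time propagation of chaos is equivalent to uniqueness of the stationary state (Theorem \ref{T:pd}).
\item For Gaussian $g$, Theorem \ref{T:gauss} replaces \eqref{BFcond} and \eqref{LMcond} by a condition that involves none of $\alpha,\beta,\gamma,\chi,h_0$.
\end{enumerate}
We use no hierarchy. Instead, Lemma \ref{L:key} turns a global entropy bound and a concentration bound into a sharp local bound, through the mutual information between $k$ cells and half of the population. Conditional entropies and concentration were earlier combined, for Gibbs measures, by Ren and Wang \cite{RW}.

Section \ref{S:2} sets out the hypotheses, Section \ref{S:3} states the results and Section \ref{S:4} proves them. Two lemmas on linear diffusions are proved in the Appendix.

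\medskip\noindent{\bf Notation:} $H(\cdot|\cdot)$ is relative entropy, $\W_p$ is the Wasserstein distance for the Euclidean norm, $\cL(Y)$ is the law of $Y$, and $\ip f\rho=\int f\,d\rho$. Let $\cB\doteq\mathcal C^1_b(\R^d)$ with $\|f\|_\cB\doteq\|f\|_\infty+\|\nabla f\|_\infty$. The dual norm $\|\cdot\|_*$ metrizes weak convergence of probability measures. We put $\|Y\|_{\psi_2}\doteq\inf\{a>0:\E e^{|Y|^2/a^2}\le2\}$ and $\vartheta(\tau)\doteq(1+\tau^{-1/2})e^{-c\tau}$. The constants $c,C>0$ may change from line to line. They may depend on the model and the initial datum but, unless stated otherwise, not on $N$, $k$ or time.

\section{Preliminaries and well-posedness}\label{S:2}

\subsection{Wellposedness}

Throughout, $g\in\mathcal C^2_b(\R^d)$, $\nabla V$ is Lipschitz, and for some $v_0>0$ and $v_1\ge0$,
\begin{equation}\label{V}
(x-y)\cdot(\nabla V(x)-\nabla V(y))\ge v_0|x-y|^2-v_1|x-y|,\qquad x,y\in\R^d .
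\end{equation}
This allows $V$ to have many wells. An \emph{initial datum} is a pair $(\mu_0,h_0)$ where $\mu_0$ has a finite second moment and $h_0\in\mathcal C^2_b(\R^d)$. The nonlinear process and the particle system are pathwise well posed by \cite[Propositions 2.2 and 2.3]{BF}.

Put $\kappa\doteq\chi\beta$, $Q_t\doteq e^{\gamma t(\Delta/2-\alpha)}$, $K_t\doteq\kappa\gamma\nabla Q_t\check g$ and $(K\star\rho)_t\doteq\int_0^tK_{t-s}*\rho_s\,ds$. With $\nu_t\doteq\mu^N_t-\mu_t$, Duhamel's formula gives
\[
b_t\doteq\chi\nabla h(t)=\chi\nabla Q_th_0+(K\star\mu)_t,\qquad
\eta_t\doteq\chi\nabla(h_N-h)(t)=(K\star\nu)_t .
\]
By the smoothing property of the heat semigroup,
\begin{equation}\label{K}
\|K_\tau\|_\cB\le Ce^{-\alpha\gamma\tau},\qquad\|\nabla K_\tau\|_\cB\le C\vartheta(\tau).
\end{equation}
In particular $b_t$ and $\eta_t$ are bounded in $\cB$ by a deterministic constant. They are also $\frac12$-H\"older in $t$.

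\subsection{Assumptions}

For $\re z\ge0$ let
\[
G_z\doteq\int_0^\infty e^{-(\alpha+z/\gamma)t}e^{t\Delta/2}\check g\,dt,\qquad G\doteq G_0 ,
\]
so that $\int_0^\infty e^{-z\tau}K_\tau\,d\tau=\kappa\nabla G_z$. For bounded $\phi$ let $\pi_\phi$ be the probability measure proportional to $e^{2\phi-2V}dx$.

A \emph{stationary state} is a solution $\mu_*$ of $\mu_*=\pi_{\kappa G*\mu_*}$. Together with $h_*\doteq\beta G*\mu_*$ it is a time independent solution of \eqref{PDE}. At least one exists, by Schauder's theorem on the set of probability measures $m\le C\pi_0$. We put $b_*\doteq\chi\nabla h_*$.

Let $\cH$ be the space of complex functions in $W^{1,2}(\mu_*)$ with mean zero, and define on it
\[
\mathfrak a_z(\varphi,\psi)\doteq\int\Big(z\varphi\psi+\tfrac12\nabla\varphi\cdot\nabla\psi-\kappa\,\big(\nabla G_z*(\varphi\mu_*)\big)\cdot\nabla\psi\Big)d\mu_* .
\]
The identity $\mathfrak a_z(\varphi,\cdot)=0$ says that $e^{zt}\big(\varphi\mu_*,\,\beta G_z*(\varphi\mu_*)\big)$ solves the linearization of \eqref{PDE}. We call $\mu_*$ \emph{linearly stable} if, for every $z$ with $\re z\ge0$, this identity forces $\varphi=0$.

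\begin{assumption}\label{A:S}
There is a linearly stable stationary state $\mu_*$ such that $\mu_t\to\mu_*$ weakly as $t\to\infty$, for every initial datum.
\end{assumption}

No rate of convergence is assumed. A second assumption is needed only for the pathwise estimate \eqref{path}.

\begin{assumption}\label{A:M}
Let $q_*(x)$ be the largest eigenvalue of $\chi\Hess h_*(x)$, and let $dZ_t=(b_*-\nabla V)(Z_t)dt+dB_t$. For some $T>0$,
\[
\sup_x\E_x\exp\Big(2\int_0^T(q_*(Z_s)-v_*)\,ds\Big)<1 .
\]
\end{assumption}

\section{Main results}\label{S:3}

\subsection{Propagation of chaos}

\begin{theorem}\label{T:main}
The following are equivalent. In {\rm(b)--(d)} the bound is required for every initial datum and all $1\le k\le N$, with $C$ allowed to depend on the datum.
\begin{enumerate}
\item[\rm(a)] Assumption \ref{A:S} holds.
\item[\rm(b)] $\sup_{t\ge0}H(\mu^{k,N}_t\,|\,\mu_t^{\otimes k})\le Ck^2/N^2$.
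\item[\rm(c)] $\sup_{t\ge0}\W_2(\mu^{k,N}_t,\mu_t^{\otimes k})\le Ck/N$.
\item[\rm(d)] $\sup_{t\ge0}\W_2(\mu^{k,N}_t,\mu_t^{\otimes k})\le C\sqrt{k/N}$.
\end{enumerate}
\end{theorem}

The law $\mu_0$ need not have a density or satisfy a functional inequality. The constants come partly from compactness and are not explicit. The order in (b) cannot be improved.

\begin{proposition}\label{P:lower}
Suppose Assumption \ref{A:S} holds and $g$ is not constant. There are an initial datum and $t,c>0$ such that $H(\mu^{k,N}_t|\mu_t^{\otimes k})\ge ck^2/N^2$ for all $2\le k\le N$.
\end{proposition}

\begin{theorem}\label{T:path}
Under Assumptions \ref{A:S} and \ref{A:M}, the estimate \eqref{path} holds for every initial datum.
\end{theorem}

\subsection{Concentration bounds}

\begin{theorem}\label{T:conc}
Suppose Assumption \ref{A:S} holds. For every initial datum there is $c>0$ such that
\[
\sup_{t\ge0}\PP\big(|\ip f{\mu^N_t-\mu_t}|>\eps\big)\le2e^{-cN\eps^2}\qquad\text{for all }N\ge1,\ \eps>0,\ \|f\|_\cB\le1 .
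\]
\end{theorem}

\subsection{Explicit criteria}

We say that \emph{chaos propagates uniformly} if $\sup_t\E\|\mu^N_t-\mu_t\|_*\to0$ as $N\to\infty$, for every initial datum. The kernel $g$ is \emph{positive definite} if $g(x)=\int e^{ip\cdot x}\sigma(dp)$ for a finite symmetric measure $\sigma\ge0$. In that case let
\[
\Lambda(\mu)\doteq\sup\Big\{2\kappa\iint G(x-y)\varphi(x)\varphi(y)\,\mu(dx)\mu(dy):\ \ip\varphi\mu=0,\ \ip{\varphi^2}\mu=1\Big\}.
\]
This is the top eigenvalue of a compact nonnegative operator.

\begin{theorem}\label{T:pd}
Let $g$ be positive definite.
\begin{enumerate}
\item[\rm(i)] Chaos propagates uniformly if and only if there is exactly one stationary state.
\item[\rm(ii)] Assumption \ref{A:S} holds if and only if there is exactly one stationary state $\mu_*$ and $\Lambda(\mu_*)<1$.
\end{enumerate}
In particular, neither property depends on $\gamma$.
\end{theorem}

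\begin{corollary}\label{C:expl}
Each of the following implies Assumption \ref{A:S}:
\begin{enumerate}
\item[\rm(i)] condition \eqref{LMcond}, which also implies Assumption \ref{A:M};
\item[\rm(ii)] $\chi\beta$ is smaller than a positive constant depending on $V$, $g$ and $\alpha$;
\item[\rm(iii)] $g$ is positive definite and $\chi\beta\,(\sup G-\inf G)<1$.
\end{enumerate}
\end{corollary}

By (i), Theorem \ref{T:path} contains \cite[Theorem 3.4]{BF}. Condition (iii) does not involve $V$. For the Gaussian kernel, which is the model example in \cite{BF}, the restriction on $\chi\beta$ can be removed altogether.

\begin{theorem}\label{T:gauss}
Let $g(x)=(2\pi\delta)^{-d/2}e^{-|x|^2/2\delta}$.
\begin{enumerate}
\item[\rm(i)] If $v_*\ge100\,d/\delta$, then Assumptions \ref{A:S} and \ref{A:M} hold for all $\alpha,\beta,\gamma,\chi>0$. Hence \eqref{path} and the bounds of Theorems \ref{T:main} and \ref{T:conc} hold for every initial datum.
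\item[\rm(ii)] There is $c_0>0$ with the following property. If $V(x)=v|x|^2/2$ and $0<v\le c_0\,d/\delta$, then for some value of $\chi\beta$ chaos does not propagate uniformly, whatever $\gamma$ is. The constant $c_0$ is universal for $d\ge3$ and depends only on $\alpha\delta$ for $d\le2$.
\end{enumerate}
\end{theorem}

We have not optimized the number $100$.

\section{Proofs}\label{S:4}

\subsection{Linear estimates}

In the next two lemmas $b$ is any bounded field that is uniformly Lipschitz in $x$ and $\frac12$-H\"older in $t$. Let $Z^{s,x}$ solve $dZ_t=(b_t-\nabla V)(Z_t)dt+dB_t$ with $Z_s=x$, and let $P_{s,t}$ be its transition operators. Let $y_t(x)$ be the flow of $-\nabla V$. Constants depend only on $V$ and the bounds on the fields. The proofs are in the Appendix.

\begin{lemma}\label{L:lin}
\begin{enumerate}
\item[\rm(i)] If $Z,Z'$ have the same driving noise and each has drift $-\nabla V$ plus a bounded process, then $|Z_t-Z'_t|\le e^{-v_0(t-s)}|Z_s-Z'_s|+C$. Also $|y_t(x)|\le e^{-v_0t}|x|+C$ and $\E\exp(c|Z^{s,x}_t-y_{t-s}(x)|^2)\le C$.
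\item[\rm(ii)] $(P_{s,s+1}f(x))^2\le e^{C|x-x'|^2}P_{s,s+1}f^2(x')$. If $P'$ corresponds to a second field $b'$, then
\[
H(mP_{s,s+1}\,|\,m'P'_{s,s+1})\le C\W_2^2(m,m')+C\sup_{s\le r\le s+1}\|b_r-b'_r\|^2_\infty .
\]
\item[\rm(iii)] $\|\nabla P_{s,t}f\|_\infty\le C\min\{e^{-c(t-s)}\|\nabla f\|_\infty,\ \vartheta(t-s)\|f\|_\infty\}$.
\item[\rm(iv)] For bounded continuous $f$, the function $P_{s,t}f(x)$ solves the backward equation classically on $s<t$. For fixed $\tau>0$, the functions $\nabla P_{s,s+\tau}f$, with $s$ arbitrary and $\|f\|_\cB\le1$, are equicontinuous on compact sets.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{L:hyp}
There is $T>0$ with the following property. Let $Z$ consist of $k$ independent diffusions $Z^{0,x_1},\dots,Z^{0,x_k}$, and let $\Pi=\cL(Z_s,Z_{s+T})$ have marginals $\Pi_1,\Pi_2$. For all $k$, $x_i$, $s\ge0$ and every law $\Xi$ with marginals $\Xi_1,\Xi_2$,
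\begin{equation}\label{BL}
\tfrac34H(\Xi_1|\Pi_1)+\tfrac12H(\Xi_2|\Pi_2)\le H(\Xi|\Pi).
\end{equation}
Moreover, the measures $P_{0,t}(x,\cdot)$ satisfy a log-Sobolev inequality with a constant independent of $t$ and $x$.
\end{lemma}

Log-Sobolev inequalities tensorize, and by \cite{OV} a measure $\lambda$ that satisfies one also satisfies $\W_2^2(\cdot,\lambda)\le CH(\cdot|\lambda)$, with $C$ depending only on the log-Sobolev constant.

From now on $P_{s,t}$ refers to $b_t=\chi\nabla h(t)$, and $P^*_t$ refers to $b_*$. Letting $t\to\infty$ in $P^*_t(x,\cdot)$ shows that every stationary state satisfies the log-Sobolev and Poincar\'e inequalities. If $m_t$ is the law of a diffusion with field $b$, then (ii), (iii) and Pinsker's inequality give
\begin{equation}\label{TV}
\|m_t-\mu_*\|_{TV}\le C\|m_{t-1}-\mu_*\|_*+C\sup_{t-1\le r\le t}\|b_r-b_*\|_\infty .
\end{equation}

Let $w(x)\doteq\sqrt{\log(e+|x|)}$. By Lemma \ref{L:lin}(i), the $X^i$ stay within a fixed distance of i.i.d.\ diffusions with drift $-\nabla V$, whose second moments are bounded in time. Hence $\E\exp(N\ip{w^2}{\mu^N_t})\le C^N$. For large $C_0$, the weakly compact set $\cM\doteq\{m:\ip{w^2}m\le C_0\}$ therefore contains every $\mu_t$, and
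\begin{equation}\label{tight}
\sup_t\PP(\mu^N_t\notin\cM)\le e^{-N}.
\end{equation}
We measure vector fields in the norm $\|\zeta\|_w\doteq\sup_{n\in\mathbb Z^d}w(n)^{-1}\|\zeta\|_{\mathcal C^{1/2}(n+[-1,1]^d)}$.

\begin{lemma}\label{L:w}
If a random $\mathcal C^1$ field satisfies $\|\zeta(x)\|_{\psi_2}+\|\nabla\zeta(x)\|_{\psi_2}\le a$ for all $x$, then $\big\|\|\zeta\|_w\big\|_{\psi_2}\le Ca$.
\end{lemma}

\begin{proof}
By Morrey's embedding $W^{1,2d}\subset\mathcal C^{1/2}$ and Minkowski's inequality, the H\"older norm on each cube has $L^p$ norm at most $Ca\sqrt p$ for $p\ge2d$. A union bound gives $\PP(\|\zeta\|_w>Car)\le\sum_n2(e+|n|)^{-r^2}\le Ce^{-r^2/2}$ for $r^2\ge2d+2$.
\end{proof}

\subsection{Linear response}

Fix a stationary state $\mu_*$. For $\re z\ge0$, $f\in\cB$ and $\psi\in\cH$, put
\[
S_zf\doteq\int_0^\infty e^{-zt}\big(P^*_tf-\ip f{\mu_*}\big)dt,\qquad
\cK_z\psi(y)\doteq\kappa\int\nabla G_z(x-y)\cdot\nabla\psi(x)\,\mu_*(dx).
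\]
Let $(\rho_t)_{t\ge0}$ be a measurable, possibly random, family of signed measures of total variation at most $2$. Define
\[
\ip f{(\cR\rho)_t}\doteq\ip f{\rho_t}-\int_0^t\ip{(K\star\rho)_s\cdot\nabla P_{s,t}f}{\mu_s}\,ds ,
\]
and define $\cR^*\rho$ in the same way with $P^*_{t-s}$ and $\mu_*$ in place of $P_{s,t}$ and $\mu_s$. For any family of functionals on $\cB$, put
\[
[\rho]_t\doteq\sup_{s\le t}\ \sup_{\|f\|_\cB\le1}\|\ip f{\rho_s}\|_{\psi_2}.
\]

\begin{proposition}\label{P:resp}
\begin{enumerate}
\item[\rm(i)] $\mu_*$ is linearly stable if and only if $\cK_zS_zf=f$ has no nonzero solution $f\in\cB$ for any $z$ with $\re z\ge0$.
\item[\rm(ii)] In that case $[\rho]_t\le C[\cR^*\rho]_t$ for all $\rho$ and $t$.
\item[\rm(iii)] If also $\mu_t\to\mu_*$, then $[\rho]_\infty\le C[\cR\rho]_\infty$ for all $\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The first two terms of $\mathfrak a_z$ are coercive on $\cH$ by the Poincar\'e inequality. The third is compact, since $\nabla G_z(x-y)$ is a Hilbert--Schmidt kernel on $L^2(\mu_*)$. So the left and right kernels of $\mathfrak a_z$ have the same dimension. The identity $\mathfrak a_z(\cdot,\psi)=0$ is the weak form of $\psi=S_z\cK_z\psi$. Its nonzero solutions correspond to those of $f=\cK_zS_zf$ through $f=\cK_z\psi$ and $\psi=S_zf$.

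(ii) By Fubini's theorem, $\ip f{(\cR^*\rho)_t}=\ip f{\rho_t}-\int_0^t\ip{A(t-r)f}{\rho_r}dr$, where
\[
A(\tau)f(y)\doteq\int_0^\tau\!\!\int K_{\tau-s}(x-y)\cdot\nabla P^*_sf(x)\,\mu_*(dx)\,ds .
\]
By \eqref{K} and Lemma \ref{L:lin}(iii), $A(\tau)$ has norm at most $Ce^{-c\tau}$ on $\cB$. It is norm continuous, because $\tau\mapsto K_\tau\in\cB$ is bounded and continuous on $(0,\infty)$.

The Laplace transform of $A$ is $\hat A(z)=\cK_zS_z$. It factors through the compact embedding $\cB\subset L^2(\mu_*)$, so by (i) the operator $I-\hat A(z)$ is invertible for $\re z\ge0$. The Paley--Wiener lemma \cite[Theorem 0.7]{Pr} states that an integrable operator kernel with this property has a resolvent $R=A+A*R=A+R*A$ with $\int_0^\infty\|R(t)\|dt<\infty$. Thus
\[
\ip f{\rho_t}=\ip f{(\cR^*\rho)_t}+\int_0^t\ip{R(t-r)f}{(\cR^*\rho)_r}\,dr,
\]
and Minkowski's inequality gives (ii).

(iii) We have $\|b_s-b_*\|_\infty\to0$ by \eqref{K}, and then $\|\mu_s-\mu_*\|_{TV}\to0$ by \eqref{TV}. Apply Lemma \ref{L:lin}(iii) to
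\[
P_{s,t}f-P^*_{t-s}f=\int_s^tP^*_{r-s}\big[(b_r-b_*)\cdot\nabla P_{r,t}f\big]dr .
\]
It follows that, for $\|f\|_\cB\le1$, the deterministic vector measure $(\nabla P_{s,t}f)\mu_s-(\nabla P^*_{t-s}f)\mu_*$ has total variation at most $\eps(s)e^{-c(t-s)}$, where $\eps(s)$ is bounded and tends to $0$. Since $\sup_x\|(K\star\rho)_s(x)\|_{\psi_2}\le C[\rho]_s$, part (ii) gives, for a large fixed $T_0$,
\[
[\rho]_t\le C[\cR\rho]_\infty+\tfrac12[\rho]_t+C\int_0^{t\wedge T_0}[\rho]_s\,ds .
\]
All terms are finite, and Gronwall's lemma completes the proof.
\end{proof}

\subsection{Complete solutions}

A \emph{complete solution} is a tight family $(m_t)_{t\in\R}$ that evolves as the law of the diffusion with field $b^m_t\doteq\int_{-\infty}^tK_{t-s}*m_s\,ds$. Sending the starting time to $-\infty$ in Lemma \ref{L:lin}(i) gives $\sup_t\ip{e^{c|x|^2}}{m_t}<\infty$. From any time $s$ on, $m$ solves \eqref{PDE} with initial datum $(m_s,\,\beta\gamma\int_{-\infty}^sQ_{s-r}\check g*m_r\,dr)$. We shall use the property
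\begin{equation}\label{Liou}
\text{the only complete solution is }m_t\equiv\mu_* .
\end{equation}

The following compactness argument is in the spirit of \cite{BLR}. Fix test functions $\varphi_1,\varphi_2,\ldots\in\mathcal C^\infty_c$ that are dense in $\mathcal C^2_c$.

\begin{lemma}\label{L:comp}
Let $(m^j_t)_{t\ge-s_j}$ be weakly continuous paths of probability measures, where $0\le s_j\le\infty$. Put $b^j_t=\chi\nabla Q_{t+s_j}h_0+\int_{-s_j}^tK_{t-s}*m^j_s\,ds$, omitting the first term if $s_j=\infty$. Suppose that for each $l$,
\[
\ip{\varphi_l}{m^j_t-m^j_s}-\int_s^t\ip{\tfrac12\Delta\varphi_l+(b^j_r-\nabla V)\cdot\nabla\varphi_l}{m^j_r}\,dr\longrightarrow0
\]
locally uniformly in $s,t$. Suppose also that for each rational $t$, $m^j_t$ eventually lies in a compact set that does not depend on $t$.

If $s_j\to\infty$, then a subsequence converges locally uniformly in $\|\cdot\|_*$ to a complete solution. If $s_j=0$ and $m^j_0\to\mu_0$, then a subsequence converges in the same sense to $(\mu_t)$.
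\end{lemma}

\begin{proof}
The functions $t\mapsto\ip{\varphi_l}{m^j_t}$ are equi-Lipschitz up to a vanishing error. So a subsequence converges vaguely, locally uniformly in time, to a vaguely continuous path $m$. The compact set is vaguely closed, so it contains every $m_t$. No mass is lost, and the convergence therefore holds in $\|\cdot\|_*$.

By \eqref{K}, $b^j_t$ converges uniformly in $x$. Hence $m$ solves the Fokker--Planck equation with the limiting field. For a Lipschitz drift, a weakly continuous probability solution of this equation is the law of the diffusion \cite{BRS}. In the second case, uniqueness for \eqref{NL} identifies the limit.
\end{proof}

\begin{lemma}\label{L:liou}
Assumption \ref{A:S} implies \eqref{Liou}.
\end{lemma}

\begin{proof}
For a complete solution $m$ put $\rho_t=m_t-\mu_*$ and $D_m(t)=\sup_{s\le t}e^{-\alpha\gamma(t-s)/2}\|\rho_s\|_*$. This function is continuous. By \eqref{K} and \eqref{TV}, $\|b^m_t-b_*\|_\infty+\|\rho_t\|_{TV}\le CD_m(t)$. Duhamel's formula reads
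\begin{equation}\label{Duh}
\ip f{\rho_t}=\ip{P^*_{t-s}f}{\rho_s}+\int_s^t\ip{(b^m_r-b_*)\cdot\nabla P^*_{t-r}f}{\mu_*+\rho_r}\,dr .
\end{equation}
Take $s=0$. Since $b^m_r-b_*$ differs from $(K\star\rho)_r$ by at most $CD_m(0)$, Proposition \ref{P:resp}(ii) gives
\[
\sup_{[0,t]}D_m\le C_1D_m(0)+C_1\sup_{[0,t]}D_m^2 ,
\]
with $C_1\ge1$. By continuity and time translation, if $D_m(s)$ is small enough then $D_m(t)\le2C_1D_m(s)$ for all $t\ge s$.

By Lemma \ref{L:comp}, $m_{\cdot-t_j}$ converges to a complete solution $\tilde m$ along some sequence $t_j\to\infty$. Assumption \ref{A:S} gives $D_{\tilde m}(r)\to0$ as $r\to\infty$, while $D_m(r-t_j)\to D_{\tilde m}(r)$ for each $r$. Thus $\liminf_{s\to-\infty}D_m(s)=0$, and so $D_m\equiv0$.
\end{proof}

\begin{proposition}\label{P:LD}
Suppose \eqref{Liou} holds. Then for every initial datum $\mu_t\to\mu_*$, and for every $\eps>0$,
\[
\sup_t\PP(\|\nu_t\|_*>\eps)\le C_\eps e^{-c_\eps N}.
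\]
\end{proposition}

\begin{proof}
The first claim follows by applying Lemma \ref{L:comp} to translates of $(\mu_t)$.

If the second claim fails, there are $N_j\to\infty$ and $t_j$ such that $E_j=\{\|\nu_{t_j}\|_*>\eps\}$ has probability at least $e^{-N_j/j}$. Pass to a subsequence along which either $t_j\to\infty$ or $t_j$ is bounded. Put $s_j=t_j$ in the first case and $s_j=0$ in the second, and let $m^j_t=\mu^{N_j}_{s_j+t}$. The defects in Lemma \ref{L:comp} are increments of martingales whose quadratic variations grow at rate at most $C_l/N_j$.

Fix $n$. By the exponential martingale inequality, Hoeffding's inequality and \eqref{tight}, the following hold outside an event of probability $C_ne^{-c_nN_j}$:
\begin{itemize}
\item for $l\le n$, the defect is at most $1/n$ whenever $|s|,|t|\le n$, and $|\ip{\varphi_l}{\nu_0}|\le1/n$;
\item $m^j_t\in\cM$ for those of the first $n$ rationals $t$ at which it is defined.
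\end{itemize}
Let $n=n_j\to\infty$ slowly enough that this exceptional probability is less than $e^{-N_j/j}$. We can then choose a sample point in $E_j$ with these properties. Lemma \ref{L:comp} applies to the chosen paths. In both cases it gives $\|\nu_{t_j}\|_*\to0$ along a subsequence, a contradiction.
\end{proof}

\subsection{Concentration bounds}

\begin{proof}[Proof of Theorem \ref{T:conc}]
We must show that $[\nu]_\infty\le CN^{-1/2}$. Let $\|f\|_\cB\le1$. It\^o's formula for $P_{s,t}f(X^i_s)$ gives
\begin{equation}\label{Ito}
\ip f{(\cR\nu)_t}=\ip{P_{0,t}f}{\nu_0}+\frac1N\sum_i\int_0^t\nabla P_{s,t}f(X^i_s)\cdot dB^i_s+\int_0^t\ip{\eta_s\cdot\nabla P_{s,t}f}{\nu_s}\,ds .
\end{equation}
The first term is an average of bounded centered i.i.d.\ variables, and the second has quadratic variation at most $C/N$. Both have $\psi_2$ norm at most $CN^{-1/2}$.

For the third term, \eqref{K} and Lemma \ref{L:w} give
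\begin{equation}\label{eta}
\big\|\|\eta_s\|_w\big\|_{\psi_2}\le C\sqrt{s\wedge1}\;[\nu]_\infty .
\end{equation}
Let $\theta(\eps,\tau)$ be the supremum of $|\ip{\zeta\cdot\nabla P_{s,s+\tau}f}{m-m'}|$ over $s\ge0$, $\|f\|_\cB\le1$, $\|\zeta\|_w\le1$ and $m,m'\in\cM$ with $\|m-m'\|_*\le\eps$. The integrands are bounded by $Ce^{-c\tau}w$, and for fixed $\tau>0$ they are equicontinuous on compact sets. Also $w$ is uniformly integrable over $\cM$. Hence $\theta(\eps,\tau)\le Ce^{-c\tau}$, and $\theta(\eps,\tau)\to0$ as $\eps\to0$.

With $E_s=\{\mu^N_s\notin\cM\}\cup\{\|\nu_s\|_*>\eps\}$ we have
\[
|\ip{\eta_s\cdot\nabla P_{s,t}f}{\nu_s}|\le\theta(\eps,t-s)\|\eta_s\|_w+Ce^{-c(t-s)}1_{E_s}.
\]
By \eqref{tight}, Lemma \ref{L:liou} and Proposition \ref{P:LD}, $\|1_{E_s}\|_{\psi_2}\le C_\eps N^{-1/2}$. Proposition \ref{P:resp}(iii) now gives
\[
[\nu]_\infty\le C_\eps N^{-1/2}+C[\nu]_\infty\int_0^\infty\theta(\eps,\tau)\,d\tau .
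\]
For small $\eps$ the last term can be absorbed into the left side, which is finite.
\end{proof}

Since all moments of $w(X^1_s)$ are bounded, \eqref{eta} also yields
\begin{equation}\label{etaX}
\|\eta_s(X^1_s)\|_{L^4}\le C\sqrt{(s\wedge1)/N}.
\end{equation}

\subsection{Propagation of chaos}

The next lemma is the source of the sharp rate.

\begin{lemma}\label{L:key}
Let $Y^1,\dots,Y^N$ be exchangeable variables in a Polish space, with $H(\cL(Y)|\lambda^{\otimes N})\le H_0$. Let $F$ be measurable, with $|F|\le1$ and $\int F(x,y)\lambda(dy)=0$ for all $x$. Put $\bar F(x)=\frac1N\sum_jF(x,Y^j)$ and $a(x)=\E\bar F(x)$. Suppose that $\|\bar F(x)\|_{\psi_2}\le LN^{-1/2}$ for every fixed $x$. Then for $k\le N/2$,
\[
\E\big|\E[\bar F(Y^1)\,|\,Y^1,\dots,Y^k]-a(Y^1)\big|^2\le C(1+L^2)(1+H_0)\,\frac k{N^2},
\]
where $C$ is universal.
\end{lemma}

\begin{proof}
Let $I=\{1,\dots,k\}$, let $J$ consist of the last $\lfloor N/2\rfloor$ indices, and put $F_J(x)=|J|^{-1}\sum_{j\in J}F(x,Y^j)$. By exchangeability,
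\begin{equation}\label{split}
\E[\bar F(Y^1)|Y^I]-a(Y^1)=\frac1N\sum_{j\le k}F(Y^1,Y^j)-\frac kNa(Y^1)+\frac{N-k}N\,\E[F_J(Y^1)-a(Y^1)\,|\,Y^I].
\end{equation}

Let $U=k^{-1/2}\sum_{j\le k}F(Y^1,Y^j)$. Under $\lambda^{\otimes k}$, Hoeffding's inequality conditionally on $Y^1$ gives $\E e^{cU^2}\le C$. The entropy inequality then gives $\E U^2\le C(1+H_0)$ under the true law, which bounds the first term. The square of the second term is at most $CL^2k^2/N^3$.

For the third term, note that $J^c$ contains at least $N/4k$ disjoint blocks of size $k$. Given $Y^J$, they all have the same law. By superadditivity of entropy relative to a product measure, and by the chain rule, the mutual information of $Y^I$ and $Y^J$ satisfies
\[
\E H\big(\cL(Y^J|Y^I)\,|\,\cL(Y^J)\big)\le\E H\big(\cL(Y^I|Y^J)\,|\,\lambda^{\otimes k}\big)
\le\frac{4k}N\,\E H\big(\cL(Y^{J^c}|Y^J)\,|\,\lambda^{\otimes|J^c|}\big)\le\frac{4kH_0}N .
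\]
The law of $F_J(x)-\bar F(x)$ is unchanged if $J$ is replaced by a uniformly chosen subset of the same size. Hoeffding's inequality for sampling without replacement \cite{Ho} thus gives $\|F_J(x)-a(x)\|_{\psi_2}\le C(1+L)N^{-1/2}$. This variable is centered and is a function of $Y^J$. So the entropy inequality gives, for every $x$ and every value $y$ of $Y^I$,
\[
\big|\E[F_J(x)-a(x)\,|\,Y^I=y]\big|^2\le\frac{C(1+L^2)}N\,H\big(\cL(Y^J|Y^I=y)\,|\,\cL(Y^J)\big).
\]
Take $x=y^1$ and integrate over $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}: {\rm(a)} implies {\rm(b), (c)} and {\rm(d)}]
For $s\le t$ let $Y^i_{s,t}=(X^i_0,X^i|_{[s,t]})$ and $\mathcal G^k_{s,t}=\sigma(Y^i_{s,t}:i\le k)$. Let $H_k(s,t)$ be the entropy of the law of $(Y^i_{s,t})_{i\le k}$ relative to the law of the same functional of $(\bar X^i)_{i\le k}$. Write $H_k(t)=H_k(t,t)$, so that $H_k(0)=0$.

{\bf Step (i): entropy contraction.} In the filtration $(\mathcal G^k_{s,r})_{r\ge s}$, the drift of $X^i$ for $i\le k$ is $(b_r-\nabla V)(X^i_r)$ plus the bounded process $\E[\eta_r(X^i_r)|\mathcal G^k_{s,r}]$. Girsanov's theorem and the chain rule give, as in \cite{La},
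\begin{equation}\label{Gir}
H_k(s,t)\le H_k(s)+\frac k2\int_s^t\E\big|\E[\eta_r(X^1_r)|\mathcal G^k_{s,r}]\big|^2dr .
\end{equation}
In particular all these entropies are finite. The initial positions have the same law in the two systems. Conditioning on them in \eqref{BL} gives $\frac34H_k(s)+\frac12H_k(s+T)\le H_k(s,s+T)$. Put
\[
D_k\doteq\sup_{0\le s\le r\le s+T}\E\big|\E[\eta_r(X^1_r)|\mathcal G^k_{s,r}]\big|^2 .
\]
Then $H_k(s+T)\le\frac12H_k(s)+kTD_k$, and $H_k\le kTD_k$ on $[0,T]$. Therefore
\begin{equation}\label{HD}
\sup_tH_k(t)\le2kTD_k .
\end{equation}
By \eqref{etaX}, $D_N\le C/N$. Together with \eqref{Gir} this gives the global bound
\begin{equation}\label{glob}
H_N(s,t)\le C(1+t-s).
\end{equation}
This already shows that $H_k(t)\le Ck^2/N^2$ for $k>N/2$. We now assume $k\le N/2$.

{\bf Step (ii): conditional drift.} Fix $s\le r\le s+T$ and $u\le r$. Apply Lemma \ref{L:key} to $Y^i=Y^i_{s\wedge u,r}$ and to a fixed small multiple of each component of
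\[
F(x,y)=e^{\alpha\gamma(r-u)}\big(K_{r-u}(x_r-y_u)-K_{r-u}*\mu_u(x_r)\big).
\]
Theorem \ref{T:conc} gives $L\le C$, and \eqref{glob} gives $H_0\le C(1+r-u)$. Here $a(Y^1)$ depends only on $X^1_r$, so the bound of the lemma survives conditioning on the smaller $\sigma$-field $\mathcal G^k_{s,r}$. Put $\bar\eta_r(x)=\E\eta_r(x)$. Integrating over $u$ gives
\begin{equation}\label{cond}
\big\|\E[\eta_r(X^1_r)|\mathcal G^k_{s,r}]-\bar\eta_r(X^1_r)\big\|_{L^2}\le\frac{C\sqrt k}N\int_0^re^{-\alpha\gamma(r-u)}\sqrt{1+r-u}\,du\le\frac{C\sqrt k}N .
\end{equation}

{\bf Step (iii): bias.} Let $\bar\nu_t=\mu^{1,N}_t-\mu_t$, so that $\bar\eta=K\star\bar\nu$. Taking expectations in \eqref{Ito} gives
\[
\ip f{(\cR\bar\nu)_t}=\int_0^t\Big(\E\big[(\eta_s-\bar\eta_s)(X^1_s)\cdot\nabla P_{s,t}f(X^1_s)\big]+\ip{\bar\eta_s\cdot\nabla P_{s,t}f}{\bar\nu_s}\Big)ds .
\]
The first integrand is bounded by $Ce^{-c(t-s)}/N$, by \eqref{cond} with $k=1$. The second has the same bound. Indeed, $\|\bar\eta_s\|_\infty\le CN^{-1/2}$ by Theorem \ref{T:conc}, and $\|\bar\nu_s\|^2_{TV}\le2H_N(s)/N$ by Pinsker's inequality and superadditivity. Proposition \ref{P:resp}(iii) gives $[\bar\nu]_\infty\le C/N$, and so $\|\bar\eta_r\|_\infty\le C/N$.

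{\bf Step (iv): conclusion.} By \eqref{cond} and Step (iii), $D_k\le Ck/N^2$. Then \eqref{HD} gives $H_k(t)\le Ck^2/N^2$, which implies (b). Given the initial positions, the reference law $\bigotimes_iP_{0,t}(x_i,\cdot)$ satisfies a uniform log-Sobolev inequality. Applying the transport inequality conditionally gives $\W_2^2(\mu^{k,N}_t,\mu_t^{\otimes k})\le CH_k(t)$. This proves (c), and (d) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:path}]
Take $T$ from Assumption \ref{A:M}, and let $\Phi_s(x)=Z^{s,x}_{s+T}$ be driven by $B^i$. By \eqref{K}, $q_*$ is bounded and Lipschitz, and $\|b_r-b_*\|_\cB\to0$. The local Lipschitz constant of $\Phi_s$ at $x$ is thus at most
\[
\exp\Big(\int_s^{s+T}(q_*(Z^{s,x}_r)-v_*)\,dr+o(1)\Big)\qquad\text{as }s\to\infty .
\]
On this interval $Z^{s,x}$ is within $o(1)$ of the diffusion with field $b_*$, uniformly in $x$ and the noise. Integrating along segments, we find $\theta<1$ such that $\|\Phi_s(x)-\Phi_s(x')\|_{L^2}\le\theta|x-x'|$ for all large $s$.

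We have $\bar X^i_{s+T}=\Phi_s(\bar X^i_s)$. By Gronwall's lemma and \eqref{etaX}, $\|X^i_{s+T}-\Phi_s(X^i_s)\|_{L^2}\le CN^{-1/2}$. The map $\Phi_s$ is independent of the past up to time $s$. So $\Delta(t)=\|X^i_t-\bar X^i_t\|_{L^2}$ satisfies $\Delta(s+T)\le\theta\Delta(s)+CN^{-1/2}$ for large $s$. Gronwall's lemma also gives $\Delta(t)\le C\Delta(s)+CN^{-1/2}$ whenever $s\le t\le s+T$. Since $\Delta(0)=0$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:lower}]
Since $g$ is bounded and not constant, there are $x_1,x_2$ with $\mathbf e\doteq K_0(0)-K_0(x_1-x_2)\ne0$. Take $h_0=0$ and $\mu_0=\frac12(\delta_{x_1}+\delta_{x_2})$. Choose $f\in\mathcal C^\infty_c$ with $f(x_1)=1$, $f(x_2)=-1$, $\nabla f(x_1)=\mathbf e$ and $\nabla f(x_2)=0$.

Let $t\le1$ and $f_s=P_{s,t}f-\ip f{\mu_t}$. By It\^o's formula and exchangeability,
\[
N\,\E f_t(X^1_t)f_t(X^2_t)=2\int_0^t\E U_s(X)\,ds,\qquad U_s(X)\doteq\frac N{N-1}\,\eta_s(X^1_s)\cdot\nabla f_s(X^1_s)\sum_{j\ge2}f_s(X^j_s),
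\]
where $\eta_s$ is regarded as a functional of the paths. By \eqref{etaX} and Theorem \ref{T:conc}, $\|U_s(X)\|_{L^2}\le C\sqrt s$. The same bound holds for $U_s(\bar X)$ by independence. By \eqref{Gir} and \eqref{etaX}, $H_N(0,t)\le Ct^2$, so the Hellinger distance between the two path laws is at most $Ct$. Cauchy--Schwarz gives $|\E U_s(X)-\E U_s(\bar X)|\le Ct^{3/2}$.

By Dynkin's formula and Lemma \ref{L:lin}(iii), $\|f_s-f\|_\cB\le C\sqrt t$. Since $f_s(\bar X^2_s)$ is centered, as $t\to0$ we get
\[
\E U_s(\bar X)=\int_0^s\E\big[K_{s-r}(\bar X^1_s-\bar X^2_r)\cdot\nabla f_s(\bar X^1_s)\,f_s(\bar X^2_s)\big]dr=s\big(\tfrac14|\mathbf e|^2+o(1)\big).
\]
Hence for a small fixed $t$, $\E f_t(X^1_t)f_t(X^2_t)\ge c/N$ for all $N\ge2$.

The function $S(y)=k^{-1}\sum_{i\ne j\le k}f_t(y_i)f_t(y_j)$ thus has mean at least $c(k-1)/N$ under $\mu^{k,N}_t$. Under $\mu_t^{\otimes k}$ it is centered, and Hoeffding's inequality gives $\log\E e^{\theta S}\le C\theta^2$ for small $\theta$, uniformly in $k$. The entropy is therefore at least $c\theta(k-1)/N-C\theta^2$. Take $\theta$ to be a small multiple of $k/N$.
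\end{proof}

\subsection{Necessity}

The finite system always forgets its initial datum. We show this by a Girsanov shift of the kind used for equations with memory in \cite{HMS}.

\begin{lemma}\label{L:forget}
Fix $N$. The laws of $(X^1_t,\dots,X^N_t)$ for any two initial data have total variation distance tending to $0$ as $t\to\infty$.

Consequently, if $\sup_t\|\mu^{1,N}_t-\mu_t\|_*\to0$ as $N\to\infty$ for every initial datum, then there is only one stationary state, and it attracts every solution.
\end{lemma}

\begin{proof}
Let $\PP_{x,h}$ be the law of the path $X$ started from positions $x$ and field $h$. Suppose that $|x|$, $|x'|$, $\|h\|_{\mathcal C^2_b}$ and $\|h'\|_{\mathcal C^2_b}$ are at most $R$. The path $X_r+(1-r)^+(x'-x)$ solves the system started from $(x',h')$ once a drift is added to the noise. By \eqref{K}, this drift is at most $C_{R,N}e^{-cr}$. Girsanov's theorem on $[0,\infty)$ and Cauchy--Schwarz give
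\begin{equation}\label{ac}
\PP_{x',h'}(E)^2\le C_{R,N}\,\PP_{x,h}(E),\qquad E\in\sigma(X_r:r\ge1).
\end{equation}

Let $\PP,\PP'$ be the path laws for the two data. Suppose that a tail event $E$ has $\PP(E)>0$ and $\PP'(E^c)>0$. The conditional probability of $E$ given the path up to time $t$ is $\PP_{X_t,h_N(t)}(E_t)$, where $E_t$ is the shifted event. It tends to $1_E$ almost surely under both laws. The positions are tight and the fields are bounded in $\mathcal C^2_b$. So for some fixed $R$ and large $t$, there are two states of size at most $R$ that give $E_t$ probabilities arbitrarily close to $1$ and to $0$. This contradicts \eqref{ac}.

By this argument and its symmetric version, $\PP$ and $\PP'$ agree on the tail $\sigma$-field. The reverse martingale theorem, applied to their densities with respect to $\PP+\PP'$, proves the first claim.

For the second claim, compare an arbitrary datum with $(\mu_*,h_*)$. Let $t\to\infty$ and then $N\to\infty$.
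\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}: each of {\rm(b), (c), (d)} implies {\rm(a)}]
By Lemma \ref{L:forget}, a stationary state $\mu_*$ attracts every solution. It remains to prove that it is linearly stable.

Start from $(\mu_*,h_*)$. Each of the three hypotheses gives $\sup_t\W_2(\mu^{N,N}_t,\mu_*^{\otimes N})\le C$; for (b) we use the transport inequality for $\mu_*^{\otimes N}$. At each time we may thus couple $X_t$ with i.i.d.\ variables $Y^j$ of law $\mu_*$ so that $\|\frac1N\sum_j|X^j_t-Y^j|\|_{L^2}\le CN^{-1/2}$. Apply Hoeffding's inequality and Lemma \ref{L:w} to the $Y^j$, and \eqref{K} to the difference. This gives $\|\|K_\tau*\nu_t\|_w\|_{L^2}\le C\vartheta(\tau)N^{-1/2}$. Uniformly in $t$, we obtain
\begin{equation}\label{nec}
\big\|\|\eta_t\|_w\big\|_{L^2}\le CN^{-1/2},\qquad\|\ip\varphi{\nu_t}\|_{L^2}\le C\|\nabla\varphi\|_\infty N^{-1/2}.
\end{equation}

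Suppose that $\mu_*$ is not linearly stable. By Proposition \ref{P:resp}(i) there are $z$ with $\re z\ge0$ and $f\ne0$ such that $f=\cK_z\psi$, where $\psi=S_zf$. The gradient of $\psi$ is bounded and not identically zero. By elliptic regularity $\psi\in\mathcal C^2$, and
\[
\tfrac12\Delta\psi+(b_*-\nabla V)\cdot\nabla\psi=z\psi-f+\ip f{\mu_*}.
\]
Put $f_\tau(y)=\int K_\tau(x-y)\cdot\nabla\psi(x)\mu_*(dx)$ and $F_\tau=\int_\tau^\infty e^{-z(r-\tau)}f_r\,dr$. Then $F_0=f$, $\partial_\tau F_\tau=zF_\tau-f_\tau$ and $\|F_\tau\|_\cB\le Ce^{-c\tau}$. Define
\[
U_t=\sqrt N\Big(\ip\psi{\nu_t}+\int_0^t\ip{F_{t-s}}{\nu_s}\,ds\Big).
\]
By \eqref{nec}, $\E|U_t|^2\le C_1$ for all $t$ and $N$. It\^o's formula gives
\[
dU_t=zU_t\,dt+N^{-1/2}\sum_i\nabla\psi(X^i_t)\cdot dB^i_t+\sqrt N\,\ip{\eta_t\cdot\nabla\psi}{\nu_t}\,dt .
\]
The last integrand is bounded by $\sqrt N\|\eta_t\|_w\sup_{\|\zeta\|_w\le1}|\ip{\zeta\cdot\nabla\psi}{\nu_t}|$. The supremum is bounded in $L^4$. It tends to $0$ in probability, by \eqref{tight}, \eqref{nec} and the equicontinuity argument in the proof of Theorem \ref{T:conc}. So the integrand tends to $0$ in $L^1$, with a bound uniform in time.

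For fixed $t$, it follows that $U_t-\tilde U_t\to0$ in probability, where
\[
\tilde U_t=e^{zt}U_0+N^{-1/2}\sum_i\int_0^te^{z(t-s)}\nabla\psi(X^i_s)\cdot dB^i_s .
\]
The fourth moment of $\tilde U_t$ is bounded in $N$, so $\limsup_N\E|\tilde U_t|^2\le C_1$. On the other hand, $\re z\ge0$ gives
\[
\E|\tilde U_t|^2\ge\int_0^t\E\ip{|\nabla\psi|^2}{\mu^N_s}\,ds\longrightarrow t\,\ip{|\nabla\psi|^2}{\mu_*}.
\]
This is a contradiction for large $t$.
\end{proof}

\subsection{Positive definite kernels and weak interactions}

For positive definite $g$, define the free energy $\cF(m)\doteq H(m|\pi_0)-\kappa\ip{G*m}m$. It has compact sublevel sets. For $m$ of finite entropy put $m'=\pi_{\kappa G*m}$. The interaction term lies below its tangent at $m$, and entropy is convex, so
\[
\cF((1-\theta)m+\theta m')\le\cF(m)-\theta H(m|m'),\qquad0\le\theta\le1 .
\]
Hence \emph{every local minimizer of $\cF$ is a stationary state}.

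\begin{proof}[Proof of Theorem \ref{T:pd}]
(i) Necessity follows from Lemma \ref{L:forget}. For sufficiency, by Proposition \ref{P:LD} it is enough to derive \eqref{Liou} from uniqueness. We adapt the classical Keller--Segel energy (see \cite{CC}).

Let $m$ be a complete solution. Put $\hat m_t(p)=\int e^{-ip\cdot x}m_t(dx)$, $\omega(p)=\alpha+|p|^2/2$, and
\[
n_t=\gamma\int_{-\infty}^te^{-\gamma\omega(t-s)}\hat m_s\,ds,\qquad\phi_t(x)=\kappa\int e^{ip\cdot x}n_t(p)\,\sigma(dp).
\]
Then $|n_t|\le1/\omega$, $\dot n_t=\gamma(\hat m_t-\omega n_t)$ and $b^m_t=\nabla\phi_t$. Define
\[
\mathcal E(t)=H(m_t|\pi_0)-2\ip{\phi_t}{m_t}+\kappa\int\omega|n_t|^2d\sigma .
\]
This function is bounded, by Lemma \ref{L:lin}(ii) with $b'=0$ and $m'=\pi_0$.

The increment of its first two terms over $[s,t]$ is at most $-2\int_s^t\ip{\dot\phi_r}{m_r}dr$. To see this, freeze $\phi$ on the intervals of a partition. On each interval the two terms equal $H(\cdot|\pi_\phi)$ up to a constant, so they do not increase. Add the jumps at the partition points, refine the partition, and use lower semicontinuity of entropy. Since $\ip{\dot\phi_r}{m_r}=\kappa\re\int\dot n_r\overline{\hat m_r}\,d\sigma$, we obtain
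\begin{equation}\label{Lyap}
\mathcal E(t)+\frac{2\kappa}\gamma\int_s^t\!\!\int|\dot n_r|^2\,d\sigma\,dr\le\mathcal E(s).
\end{equation}

Thus $\|\dot\phi_r\|_\infty$ is square integrable on $\R$. Any limit of translates $m_{\cdot+t_j}$ with $|t_j|\to\infty$ is therefore a complete solution with time independent $\phi$. By Lemma \ref{L:lin}(iii) such a solution is identically $\pi_\phi$. It is then stationary, and so equals $\mu_*$.

Hence $m_t\to\mu_*$ as $t\to\pm\infty$. The convergence holds in $\W_2$ by the moment bound, and then $H(m_t|\mu_*)\to0$ by Lemma \ref{L:lin}(ii). So $\mathcal E$ has the same limit at both ends. Now \eqref{Lyap} shows that $\phi$ is constant in time, whence $m\equiv\mu_*$.

(ii) Under either condition there is a unique stationary state $\mu_*$, and by the proof of (i) it attracts every solution. It minimizes $\cF$, so the second variation of $\cF$ gives $\Lambda(\mu_*)\le1$.

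If $\Lambda(\mu_*)=1$, a top eigenfunction satisfies $\varphi=2\kappa G*(\varphi\mu_*)+\text{const}$. Then $\mathfrak a_0(\varphi,\cdot)=0$, and $\mu_*$ is not linearly stable.

Suppose that $\Lambda(\mu_*)<1$ and that $\mathfrak a_z(\varphi,\cdot)=0$ with $\re z\ge0$. Choose $\psi\in\cH$ with $\int\nabla\psi\cdot\nabla f\,d\mu_*=\int\bar\varphi f\,d\mu_*$ for all $f\in\cH$. With norms in $L^2(\mu_*)$,
\[
0=\re\mathfrak a_z(\varphi,\psi)=\re z\,\|\nabla\psi\|^2+\tfrac12\|\varphi\|^2-\kappa\re\int\frac{|\widehat{\varphi\mu_*}|^2}{\omega+z/\gamma}\,d\sigma\ge\tfrac12(1-\Lambda(\mu_*))\|\varphi\|^2 ,
\]
because $\re(\omega+z/\gamma)^{-1}\le\omega^{-1}$. Hence $\varphi=0$.
\end{proof}

\begin{lemma}\label{L:cont}
Let $g$ be positive definite. Suppose that for each parameter $\kappa'\in(0,\kappa]$, every stationary state has $\Lambda<1$. Then Assumption \ref{A:S} holds.
\end{lemma}

\begin{proof}
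Stationary states correspond to zeros of the $\mathcal C^1$ map $(\kappa',\phi)\mapsto\phi-\kappa'G*\pi_\phi$ on $[0,\kappa]\times\mathcal C_b(\R^d)$. The zero set is compact, since $\pi_\phi\le C\pi_0$ on it. The derivative in $\phi$ is
\[
\psi\mapsto\psi-2\kappa'G*\big((\psi-\ip\psi{\pi_\phi})\pi_\phi\big).
\]
This is a compact perturbation of the identity. At a zero it is injective because $\Lambda<1$, so it is invertible. By the implicit function theorem the number of zeros is locally constant in $\kappa'$, and it equals one at $\kappa'=0$. Now apply Theorem \ref{T:pd}(ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:expl}]
Fix a stationary state. Let $\Theta$ be the integral over $t\ge0$ of the best constant $C(t)$ in $\|\nabla P^*_tf\|_\infty\le C(t)\|\nabla f\|_\infty$. Suppose that $\ell\Theta<1$. For a complete solution, letting $s\to-\infty$ in \eqref{Duh} gives
\[
\sup_t\W_1(m_t,\mu_*)\le\ell\Theta\,\sup_t\W_1(m_t,\mu_*)<\infty .
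\]
So \eqref{Liou} holds, and $\mu_*$ attracts every solution. Also $\|\nabla\cK_zS_zf\|_\infty\le\ell\Theta\|\nabla f\|_\infty$. A fixed point of $\cK_zS_z$ is therefore constant, and hence zero. Thus Assumption \ref{A:S} holds.

In case (i) we have $q_*\le\ell$. This gives Assumption \ref{A:M} and $\ell\Theta\le\ell/(v_*-\ell)<1$. In case (ii), $\Theta$ is bounded for $\kappa\le1$ by Lemma \ref{L:lin}(iii), while $\ell$ is proportional to $\kappa$.

In case (iii), let $\varphi$ be as in the definition of $\Lambda(\mu)$. The positive and negative parts of $\varphi\mu$ have equal mass, at most $\frac12$. Hence $\Lambda(\mu)\le\kappa(\sup G-\inf G)<1$, and Lemma \ref{L:cont} applies.
\end{proof}

\subsection{The Gaussian kernel}

Rescaling space by $\sqrt\delta$ and time by $\delta$ reduces to $\delta=1$. It replaces $v_*$ by $v_*\delta$ and $\alpha$ by $\alpha\delta$. We can then write
\[
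\kappa G(x)=\int_1^\infty s\,e^{-|x|^2/2s}\varpi(ds),\qquad a(x)\doteq\int_1^\infty e^{-|x|^2/2s}\varpi(ds),
\]
for a finite measure $\varpi$ of total mass $M$. We have
\begin{equation}\label{G1}
\kappa\nabla G(x)=-a(x)x,\qquad Me^{-|x|^2/2}\le a(x)\le M,\qquad\kappa\Hess G(x)\le|x|^2a(x)\,\mathrm{Id}.
\end{equation}
Integrating along rays shows that $\Gamma\doteq\kappa(G(0)-G)$ satisfies
\begin{equation}\label{G2}
M(1-e^{-|x|^2/2})\le\Gamma(x)\le M|x|^2/2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:gauss}{\rm(i)}]
Write $v=v_*\ge100d$, and normalize so that $\min V=V(0)=0$. Let $\mu$ be any stationary state, for any $\kappa>0$, and let $\bar x$ be its mean. Put
\[
\mathbf b=\kappa\nabla G*\mu-\nabla V,\qquad q(x)=\int|x-y|^2a(x-y)\,\mu(dy).
\]
The function $q$ is bounded, tends to $0$ at infinity, and satisfies $q\ge q_*$. Double integrals below are with respect to $\mu\otimes\mu$.

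{\bf Step (i): the variance of $\mu$ is at most $2d/M$.} Integration by parts gives $d=-2\int x\cdot\mathbf b\,d\mu$, that is,
\begin{equation}\label{vir}
d=2\int x\cdot\nabla V\,d\mu+\iint|x-y|^2a(x-y).
\end{equation}
Thus $\int|x|^2d\mu\le d/2v\le1/200$, and the same bound holds for $\pi_0$. By convexity, $V(\bar x)\le\int V\,d\mu\le\int x\cdot\nabla V\,d\mu\le d/2$.

By \eqref{G2}, $\ip{\Gamma*\mu}{\pi_0}\le M/100$. For $|x|\ge\frac12$, Chebyshev's inequality gives
\[
\Gamma*\mu(x)\ge M(1-e^{-1/32})\,\mu(|y|\le\tfrac14)\ge0.028M .
\]
Since $\mu$ is proportional to $e^{-2\Gamma*\mu}\pi_0$, Jensen's inequality for the normalizing constant gives $d\mu/d\pi_0\le e^{-M/30}$ on $\{|x|\ge\frac12\}$. Therefore
\[
M\iint_{|x-y|>1}|x-y|^2\le8M\int_{|x|>1/2}|x|^2d\mu\le\frac{8Me^{-M/30}}{200}\le1 .
\]
By \eqref{G1} and \eqref{vir}, $M\iint_{|x-y|\le1}|x-y|^2\le\sqrt e\,d$. Adding the two bounds gives $M\int|y-\bar x|^2d\mu\le2d$.

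{\bf Step (ii): a drift inequality.} Strong convexity gives $2(x-\bar x)\cdot\nabla V(x)\ge v|x-\bar x|^2-2V(\bar x)$. Also $2(x-\bar x)\cdot(x-y)\ge|x-y|^2-|y-\bar x|^2$. With \eqref{G1} and Step (i), these yield
\begin{equation}\label{drift}
d+2(x-\bar x)\cdot\mathbf b(x)\le4d-v|x-\bar x|^2-q(x).
\end{equation}
For $f\in\mathcal C^\infty_c$, expand $\int|\nabla f-4(x-\bar x)f|^2d\mu\ge0$ and integrate the cross term by parts. Using \eqref{drift} and $v\ge4$, we get
\begin{equation}\label{Hardy}
4\int qf^2d\mu\le\int|\nabla f|^2d\mu+16d\int f^2d\mu .
\end{equation}

{\bf Step (iii): $\Lambda(\mu)<1$.} For $\psi\in\mathcal C^\infty_c$ put $\xi=\nabla\psi$ and $\varphi=\Delta\psi+2\mathbf b\cdot\nabla\psi$. Bochner's formula and integration by parts give
\begin{align*}
\int\varphi^2d\mu-2\kappa\iint G(x-y)\varphi(x)\varphi(y)
={}&\int\big(|\nabla\xi|^2+2\,\xi\cdot(\Hess V)\xi\big)d\mu\\
&-\kappa\iint(\xi(x)-\xi(y))\cdot\Hess G(x-y)\,(\xi(x)-\xi(y)).
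\end{align*}
By \eqref{G1} the subtracted term is at most $4\int q|\xi|^2d\mu$. By \eqref{Hardy}, the right side is then at least $(2v-16d)\int|\xi|^2d\mu$.

Such functions $\varphi$ are dense among the mean zero functions in $L^2(\mu)$. Indeed, a function orthogonal to all of them is harmonic for $\Delta+2\mathbf b\cdot\nabla$, hence constant by the usual cutoff argument.

If $\Lambda(\mu)>0$, a normalized top eigenfunction $\varphi_0$ belongs to $\cB$. Let $\varphi\to\varphi_0$ in $L^2(\mu)$. Then $-\int\nabla\varphi_0\cdot\xi\,d\mu=\int\varphi_0\varphi\,d\mu\to1$, so $\int|\xi|^2d\mu$ stays away from zero. Hence $1-\Lambda(\mu)>0$. Since $\kappa$ was arbitrary, Lemma \ref{L:cont} gives Assumption \ref{A:S}.

{\bf Step (iv): Assumption \ref{A:M}.} Let $dZ=\mathbf b(Z)dt+dB$ with $Z_0=x$. It\^o's formula for $2|Z_t-\bar x|^2$ and \eqref{drift} give
\[
2\int_0^tq(Z_s)\,ds\le2|x-\bar x|^2+8td+4\int_0^t(Z_s-\bar x)\cdot dB_s-2v\int_0^t|Z_s-\bar x|^2ds .
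\]
Since $2v\ge8$, the exponential of the last two terms is a supermartingale. Outside some ball we have $q\le4d$. The strong Markov property at the hitting time of that ball gives $\sup_x\E_x\exp(2\int_0^tq(Z_s)ds)\le Ce^{8td}$. Since $q_*\le q$ and $2v>8d$, Assumption \ref{A:M} holds for large $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:gauss}{\rm(ii)}]
By Theorem \ref{T:pd}(i), it is enough to find two local minimizers of $\cF$.

The function $\bar G=G/G(0)$ is the average of $e^{-|x|^2/2s}$ with respect to the probability density proportional to $e^{-\alpha s}s^{-d/2}$ on $[1,\infty)$. Choose $R$ such that $\bar G(x)\le1/1600$ for $|x|>R$. For $d\ge3$ this density is stochastically dominated by $\frac12s^{-3/2}$, so $R$ can be taken universal. For $d\le2$ it depends only on $\alpha$.

Put $\eps=v/d$, $L=\frac d4\log(1/\eps)$ and $I(m)=\ip{\bar G*m}m$. Choose $\kappa$ with $\kappa G(0)=10L$, so that $\cF(m)=H(m|\pi_0)-10L\,I(m)$. Below, $\eps$ is small in terms of $R$ only.

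Bounding the density of $\pi_0$ by its maximum shows that every ball of radius $R$ has $\pi_0$-measure at most $(2eR^2\eps)^{d/2}\le e^{-L}$. Write $H=H(m|\pi_0)$, and recall that $m(E)\le(H+1)/\log(1/\pi_0(E))$ for every Borel set $E$. The function $f(x)=m(B(x,R))$ thus satisfies $f\le(H+1)/L$ and $\ip f{\pi_0}\le e^{-L}$. The set $\{f>e^{-L/2}\}$ has $\pi_0$-measure at most $e^{-L/2}$, and so has $m$-measure at most $2(H+1)/L$. Therefore
\[
I(m)\le\frac1{1600}+\ip fm\le\frac1{1600}+e^{-L/2}+2\Big(\frac{H+1}L\Big)^2 .
\]
For small $\eps$, it follows that $H\le L/40$ implies $I(m)<1/400$.

Hence $\cF>0$ on $\{I=1/400\}$, whereas $I(\pi_0)<1/400$ and $\cF(\pi_0)\le0$. The minimum of $\cF$ over $\{I\le1/400\}$ is thus attained in the open set $\{I<1/400\}$. This gives a local minimizer with $\cF\ge-L/40$.

On the other hand, $m=\mathcal N(0,d^{-1}\mathrm{Id})$ has $H=\frac d2(2\eps-1-\log2\eps)\le2L$ and $I(m)\ge(1+2/d)^{-d/2}\ge1/e$. So $\cF(m)<-L$, and the global minimizer is a second stationary state.
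\end{proof}

\appendix
\section{Proofs of Lemmas \ref{L:lin} and \ref{L:hyp}}

\begin{proof}[Proof of Lemma \ref{L:lin}]
(i) By \eqref{V}, $\frac d{dt}|Z_t-Z'_t|\le-v_0|Z_t-Z'_t|+C$, and the same inequality holds for $|y_t(x)|$. The process $Y_t=Z^{s,x}_t-y_{t-s}(x)$ starts at $0$ and satisfies $d|Y|^2\le(C-v_0|Y|^2)dt+2Y\cdot dB$. It\^o's formula for $e^{c|Y|^2}$, with $c$ small, gives the moment bound.

(ii) Let $\tau=t-s\le1$, and let $Z'$ be the diffusion with field $b'$ started at $x'$. The path $Z'_r+\frac{t-r}\tau(x-x')$ starts at $x$ and ends at $Z'_t$. It solves the equation with field $b$ once a drift of size at most $C|x-x'|/\tau+\|b_r-b'_r\|_\infty$ is added to the noise. Girsanov's theorem gives the first claim by Cauchy--Schwarz, and the second by convexity of entropy. With Pinsker's inequality it also gives $\|\nabla P_{s,t}f\|_\infty\le C\tau^{-1/2}\|f\|_\infty$.

(iii) We use reflection coupling as in \cite{Eb}. Until the two copies meet, their distance satisfies $dr\le(C_1-v_0r)dt+2\,dW$ for a scalar Brownian motion $W$. Define $\varrho$ by $\varrho(0)=0$ and
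\[
\varrho'(r)=\frac12\int_r^\infty s\exp\Big(\frac12\int_r^s(C_1-v_0u)\,du\Big)ds .
\]
Then $\varrho'$ is positive and continuous, and it tends to $1/v_0$ at infinity. Moreover $2\varrho''+(C_1-v_0r)\varrho'=-r\le-c\varrho$. So $\E\varrho(r_t)$ decays exponentially, which gives the first bound. The second follows by combining it with the short time bound above.

(iv) This follows from interior Schauder estimates.
\end{proof}

The route from a Harnack inequality to hypercontractivity in the next proof follows F.-Y. Wang \cite{Wa}. Related time-uniform log-Sobolev inequalities, under other hypotheses, appear in \cite{MRW}.

\begin{proof}[Proof of Lemma \ref{L:hyp}]
Fix $x$, and put $\lambda_t=P_{0,t}(x,\cdot)$ and $y_t=y_t(x)$. Let $s<r<t$ with $t-r\ge1$. Let $f$ have mean zero and norm one in $L^2(\lambda_t)$, and put $F=P_{r,t}f$.

Couple synchronously up to time $t-1$, and then use Lemma \ref{L:lin}(ii). This gives
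\[
F(y)^2\le C\exp\big(Ce^{-2v_0(t-r)}|y-y'|^2\big)\,P_{r,t}f^2(y').
\]
Average over $y'$ in a ball of fixed radius about $y_r$ with $\lambda_r$-measure at least $\frac12$. By Lemma \ref{L:lin}(i), we can fix $t-r$ so large that $\|F\|_{L^8(\lambda_r)}\le C_1$.

For $M>0$, the function $F1_{|F|>M}$ has $L^4(\lambda_r)$ norm at most $C_1^2/M$. By Lemma \ref{L:lin}(iii), $P_{s,r}(F1_{|F|\le M})$ has Lipschitz constant at most $CM\vartheta(r-s)$. Since $F$ has mean zero,
\[
\|P_{s,t}f\|_{L^4(\lambda_s)}\le2C_1^2/M+CM\vartheta(r-s)\le\tfrac12
\]
once $M$ and then $r-s$ are fixed large enough. Let $T=t-s$, which does not depend on $s$ or $x$. For real $a$,
\[
\|a+P_{s,t}f\|^4_{L^4(\lambda_s)}\le a^4+\tfrac32a^2+\tfrac12|a|+\tfrac1{16}\le(a^2+1)^2 .
\]
Thus $P_{s,s+T}$ is a contraction from $L^2(\lambda_{s+T})$ to $L^4(\lambda_s)$. This property tensorizes by Minkowski's inequality.

Let $p_i=d\Xi_i/d\Pi_i$. H\"older's inequality now gives $\int p_1^{3/4}\otimes p_2^{1/2}\,d\Pi\le1$, and the entropy inequality yields \eqref{BL}.

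Finally, take $k=1$, and let $\Xi$ have density proportional to $f^2(Z_t)$, with $f\in\cB$ and $t=s+T$. Then \eqref{BL} gives $\operatorname{Ent}_{\lambda_s}(P_{s,t}f^2)\le\frac23\operatorname{Ent}_{\lambda_t}(f^2)$. Transition kernels over times at most $T$ are uniformly Lipschitz images of Wiener measure, so they satisfy a log-Sobolev inequality with a constant $C_T$. Hence
\[
\operatorname{Ent}_{\lambda_t}(f^2)=\operatorname{Ent}_{\lambda_s}(P_{s,t}f^2)+\int\operatorname{Ent}_{P_{s,t}(y,\cdot)}(f^2)\,\lambda_s(dy)\le\tfrac23\operatorname{Ent}_{\lambda_t}(f^2)+C_T\int|\nabla f|^2d\lambda_t .
\]
This proves the log-Sobolev inequality for $t\ge T$, with constant $3C_T$. For $t\le T$ it holds with constant $C_T$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} M. Arnese and D. Lacker. Sharp propagation of chaos for mean field Langevin dynamics, control, and games. arXiv:2603.10988.
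\bibitem{Ba} S. Banerjee. Metastability and sharp propagation-of-chaos thresholds for mean-field interacting diffusions on the circle. arXiv:2610.08755.
\bibitem{BLR} M. Bena\"im, M. Ledoux and O. Raimond. Self-interacting diffusions. \emph{Probab. Theory Related Fields} 122 (2002).
\bibitem{BRS} V. Bogachev, M. R\"ockner and S. Shaposhnikov. On the Ambrosio--Figalli--Trevisan superposition principle for probability solutions to Fokker--Planck--Kolmogorov equations. \emph{J. Dynam. Differential Equations} 33 (2021).
\bibitem{BF} A. Budhiraja and W.-T. Fan. Uniform in time interacting particle approximations for nonlinear equations of Patlak--Keller--Segel type. \emph{Electron. J. Probab.} 22 (2017), no. 8.
\bibitem{CC} V. Calvez and L. Corrias. The parabolic-parabolic Keller--Segel model in $\R^2$. \emph{Commun. Math. Sci.} 6 (2008).
\bibitem{DT} F. Delarue and A. Tse. Uniform in time weak propagation of chaos on the torus. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 61 (2025).
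\bibitem{DGPS} M. Delgadino, R. Gvalani, G. Pavliotis and S. Smith. Phase transitions, logarithmic Sobolev inequalities, and uniform-in-time propagation of chaos for weakly interacting diffusions. \emph{Comm. Math. Phys.} 401 (2023).
\bibitem{DEGZ} A. Durmus, A. Eberle, A. Guillin and R. Zimmer. An elementary approach to uniform in time propagation of chaos. \emph{Proc. Amer. Math. Soc.} 148 (2020).
\bibitem{Eb} A. Eberle. Reflection couplings and contraction rates for diffusions. \emph{Probab. Theory Related Fields} 166 (2016).
\bibitem{HMS} M. Hairer, J. Mattingly and M. Scheutzow. Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations. \emph{Probab. Theory Related Fields} 149 (2011).
\bibitem{Ho} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58 (1963).
\bibitem{La} D. Lacker. Hierarchies, entropy, and quantitative propagation of chaos for mean field diffusions. \emph{Probab. Math. Phys.} 4 (2023).
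\bibitem{LL} D. Lacker and L. Le Flem. Sharp uniform-in-time propagation of chaos. \emph{Probab. Theory Related Fields} 187 (2023).
\bibitem{LM} A. Le Meur. Quantitative propagation of chaos for particle systems with memory and their long-time behaviour. arXiv:2609.10599.
\bibitem{Mo} P. Monmarch\'e. Equivalence between $N$-particle log-Sobolev inequalities and non-linear {\L}ojasiewicz inequalities for a class of mean field systems. arXiv:2609.06574.
\bibitem{MRW} P. Monmarch\'e, Z. Ren and S. Wang. Time-uniform log-Sobolev inequalities and applications to propagation of chaos. arXiv:2401.07966.
\bibitem{OV} F. Otto and C. Villani. Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{J. Funct. Anal.} 173 (2000).
\bibitem{Pr} J. Pr\"uss. \emph{Evolutionary Integral Equations and Applications}. Birkh\"auser, 1993.
\bibitem{RW} Z. Ren and S. Wang. Size of chaos for Gibbs measures of mean field interacting diffusions. Preprint, 2024.
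\bibitem{Wa} F.-Y. Wang. Hypercontractivity and applications for stochastic Hamiltonian systems. \emph{J. Funct. Anal.} 272 (2017).
\bibitem{YG} Z. Yu and H. Gao. Sharp propagation of chaos for planar Coulomb particles with memory. arXiv:2612.49601.
\end{thebibliography}

\end{document}
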